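# The exact existence range for ground states of aggregation–diffusion energies with nonnegative kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize $\int\Phi(u)-\frac12\iint K(x-y)u(x)u(y)$ over densities of mass $M$ on $\mathbb R^d$. Here $\Phi$ is a strictly convex entropy of degenerate type and $K\ge0$ vanishes at infinity. We assume no radial symmetry, monotonicity or regularity of $K$, and no homogeneity of $K$ or $\Phi$. We prove that the minimal energy is strictly subadditive whenever it is finite and negative. The masses admitting a minimizer form an interval, which we identify, with a necessary and sufficient condition at each endpoint when the endpoints are distinct. Every minimizer is continuous and compactly supported. We also find a second critical exponent, $2+2/d$, in the borderline case of Bedrossian's theorem, and show that global minimizers can be non-unique for every diffusion exponent $1<m<2$.

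## 1. Introduction and results

Let $d\ge1$, $1<p<\infty$ and $r=1+1/p$. We assume throughout:

**(K)** $K:\mathbb R^d\to[0,\infty)$ is measurable, even and not a.e. zero. Moreover $|\{K>t\}|<\infty$ for all $t>0$, and $\sup_{t\ge1}t^p|\{K>t\}|<\infty$.

**(Φ)** $\Phi:[0,\infty)\to[0,\infty]$ is lower semicontinuous, convex, and strictly convex where finite. Moreover $\Phi(0)=0$, $\Phi(z)/z\to0$ as $z\to0$, and $\liminf_{z\to\infty}\Phi(z)/z^r>0$.

Evenness is no restriction, since the energy only sees the even part of $K$. Put

$$S(u)=\int\Phi(u),\qquad W(u,w)=\iint K(x-y)u(x)w(y)\,dx\,dy,\qquad W(u)=W(u,u).$$

On $\mathcal A=\{u\in L^1:u\ge0,\ S(u)<\infty\}$ define

$$F(u)=S(u)-\tfrac12W(u),\qquad I(M)=\inf\{F(u):u\in\mathcal A,\ \|u\|_1=M\}.$$

This is the free energy of the equation $u_t=\nabla\cdot\big(u\nabla(\Phi'(u)-K*u)\big)$. We write $\kappa=\|K\|_1\in(0,\infty]$.

### Previous results

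Lions [12] showed that compactness of minimizing sequences is equivalent to strict subadditivity:

$$I(M)<I(N)+I(M-N)\qquad(0<N<M).\tag{1.1}$$

He verified (1.1) when $I(M)<0$ and a scaling hypothesis holds. The hypothesis is that either $\Phi$ scales at most quadratically, or $K(tx)\ge t^{-\alpha}K(x)$ for all $t\ge1$ and some $\alpha<d$.

Bedrossian [2] treated radially nonincreasing kernels, including rapidly decaying ones. He proved that a minimizer exists if $\Phi(z)=\chi z^2+o(z^2)$ at $0$ with $2\chi<\kappa$, and $M$ satisfies an explicit coercivity condition. He used rearrangement, noting that he could not verify (1.1).

The closest later results are the following.

- Burger, Di Francesco and Franek [4] showed that $2\chi<\kappa$ is sharp when $\Phi$ is exactly quadratic.
- Kaib [10] treated $\Phi=cz^m$ with smooth, bounded, integrable, strictly radially decreasing kernels. For $1<m<2$ he found the existence threshold, including its endpoint. He also proved compact support of minimizers.
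- Further results for power-law entropies with radial attractive or homogeneous potentials are in [6, 7].
- Carrillo, Charles, Chen and Yuan [5] treat general pressure laws with Riesz kernels, for masses between two explicit bounds.

These existence results use radial monotonicity or a scaling property. We need neither.

### Main results

Define

$$M_c=\sup\{M\ge0:I(M)=0\},\qquad M^*=\sup\{M\ge0:I(M)>-\infty\}.$$

By (2.1) below, $M^*>0$, and $M^*=\infty$ if $K$ is bounded or $\Phi(z)/z^r\to\infty$ as $z\to\infty$. For $s\in\mathbb R$, let $g(s)$ be the unique minimizer of $z\mapsto\Phi(z)-sz$ on $[0,\infty)$. For finite differentiable $\Phi$ this is $(\Phi')^{-1}(s_+)$.

**Theorem 1.** *Assume (K) and (Φ), and let $M>0$.*

*(i) $I$ is concave and nonincreasing. If $-\infty<I(M)<0$, then $I(N)/N>I(M)/M$ for $0<N<M$. In particular (1.1) holds.*

*(ii) There is no minimizer if $M<M_c$ or $M>M^*$. If $M_c<M<M^*$, every minimizing sequence has a subsequence which, after translations, converges in $L^1$ to a minimizer.*

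*(iii) Unless $M=M_c=M^*$, a minimizer of mass $M$ exists if and only if there is $\lambda>0$ such that*

$$I(N)\le I(M)-\lambda(N-M)\qquad\text{for all }N\ge0.\tag{1.2}$$

*(iv) Every minimizer is continuous and compactly supported. It solves $u=g(K*u-\lambda)$ for some $\lambda>0$ satisfying (1.2).*

Thus, if $0<M_c<M^*$, a minimizer of mass $M_c$ exists exactly when $I'(M_c+)<0$. If $M_c<M^*<\infty$, a minimizer of mass $M^*$ exists exactly when $I(M^*)$ and $I'(M^*-)$ are finite. In the excluded case $M=M_c=M^*$, the function $I$ does not determine the answer (Section 9).

The next theorem gives explicit conditions. We say that *the threshold is positive and attained* if $M_c>0$ and, provided $M_c<M^*$, a minimizer of mass $M_c$ exists.

**Theorem 2.** *Assume (K) and (Φ).*

*(a) $M_c<\infty$ if and only if $\inf_{z>0}\Phi(z)/z^2<\kappa/2$.*

*(b) If $\liminf_{z\to0}\Phi(z)/z^2<\kappa/2$, then $M_c=0$.*

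*(c) If $\kappa<\infty$ and $\Phi(z)\ge\kappa z^2/2$ for all small $z$, the threshold is positive and attained.*

*(d) Suppose $\int(1+|x|^2)K<\infty$ and $\Phi(z)=\frac\kappa2z^2-bz^\gamma+o(z^\gamma)$ at $0$, with $b>0$ and $\gamma>2$. Then $M_c=0$ if $\gamma<2+2/d$, and $0<M_c<\infty$ otherwise. If $\gamma>2+2/d$, the threshold is positive and attained.*

*(e) Suppose $\Phi(z)\asymp z^{1+\alpha/d}$ at $0$, with $0<\alpha<d$. If $\limsup_{R\to\infty}R^{\alpha-d}\int_{B_R}K=\infty$, then $M_c=0$. If $K=O(|x|^{-\alpha})$ at infinity, then $M_c>0$. If $K=o(|x|^{-\alpha})$ at infinity, the threshold is positive and attained.*

Theorems 1 and 2(b) contain the main theorem of [2]. Its hypotheses imply (K) and (Φ). Its coercivity condition is open in $M$ and gives $I>-\infty$, so it implies $M<M^*$. For radially nonincreasing $K$, Riesz's inequality [11] shows that the symmetric decreasing rearrangement of a minimizer is again a minimizer.

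The results also go beyond those cited when $K$ is radially decreasing. For example, take $\Phi(z)=z^{3/2}+z^3$ and any $K\in L^1$ satisfying (K). If $\kappa\le3\cdot2^{1/3}$, no positive mass admits a minimizer. Otherwise the positive masses that do are exactly those in $[M_c,\infty)$, with $0<M_c<\infty$.

Our last result concerns uniqueness, a question raised in [2, Remark 1]. For $\Phi=z^m/(m-1)$ and radial attractive potentials, Delgadino, Yan and Yao [8] proved uniqueness of steady states when $m\ge2$. For $1<m<2$ they constructed multiple steady states. We show that uniqueness fails even among global minimizers.

**Theorem 3.** *Let $d\ge1$, $1<m<2$ and $\Phi(z)=z^m/(m-1)$. There is a kernel $K$, a positive combination of two centered Gaussians, for which $F$ has two radially nonincreasing global minimizers of mass $1$ with different $L^m$ norms.*

### Method

Concavity comes from comparing $u$ with the maximum and minimum of $u$ and a translate. Monteil and Pegon [13] used this device for local functionals $\int f(u,\nabla u)$ with $f\ge0$. We add three ingredients.

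1. For $F$ the comparison has a nonlocal remainder, whose integral over all translations is strictly positive. This rules out splitting of mass.
2. Iterating the comparison gives coercivity for every $M<M^*$.
3. Sliding a minimizer shows that its Lagrange multiplier is nonzero and controls its $L^r$ norm. This decides the endpoints.

The splitting step in Section 6 is the usual one from [12].

## 2. Preliminaries

Let $X=L^1\cap L^r$, with $\|f\|_X=\max(\|f\|_1,\|f\|_r)$. Write $\tau_hu=u(\cdot-h)$, $u\vee w=\max(u,w)$, $u\wedge w=\min(u,w)$, and

$$Q(u)=\sup_y\int_{B_1(y)}u.$$

We have $K\le1+K_1$, where $K_1=(K-1)_+\in L^{p,\infty}$. Put $a=2p/(2p-1)$. Hypothesis (Φ), the weak Young inequality [11] and Hölder's inequality give constants $c_0,C_0,C_1>0$ such that

$$\begin{gathered}\Phi(z)\ge c_0z^r-C_1z,\\ |W(f,w)|\le C_0\|f\|_a\|w\|_a+\|f\|_1\|w\|_1,\qquad \|f\|_a^2\le\|f\|_1^{2-r}\|f\|_r^r.\end{gathered}\tag{2.1}$$

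Hence $\mathcal A\subset X$, and $F$ is finite on $\mathcal A$.

By the definition of $g$,

$$\Phi(z)\ge\Phi(g(s))+s\,(z-g(s))\qquad(z\ge0,\ s\in\mathbb R),\tag{2.2}$$

with equality only for $z=g(s)$. The function $g$ is nondecreasing, and $g(s)>0$ if and only if $s>0$. Taking $z=0$ gives $\Phi(g(s))\le sg(s)$, and hence $g(s)\le C(1+s_+^p)$. If $s_n\to s$, every limit point of $g(s_n)$ minimizes $\Phi(z)-sz$. So $g$ is continuous.

Fix $q\in(\frac{p+1}2,p)$, with conjugate exponent $q'$. For every $\varepsilon>0$, (K) gives $(K-\varepsilon)_+\in L^1\cap L^q$. We can therefore write

$$K=J+K'+K'',\qquad J\in C_c,\quad\|K'\|_q\le\varepsilon,\quad\|K''\|_\infty\le\varepsilon.\tag{2.3}$$

**Lemma 4.** *Let $f_n,w_n\ge0$ be bounded in $X$.*

*(a) If $Q(f_n)\to0$, then $W(f_n)\to0$. If also $f_n$ is bounded in $L^\infty$, then $\|K*f_n\|_\infty\to0$.*

*(b) If $f_n\rightharpoonup f$ and $w_n\rightharpoonup w$ in $L^r$, and $(f_n)$ is tight, then $W(f_n,w_n)\to W(f,w)$.*

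*Proof.* We have $1<2q/(2q-1)<r$. By Young's inequality, replacing $K$ by $J$ changes $W(f,w)$ by at most $2\varepsilon\|f\|_X\|w\|_X$. It changes $K*f$ by at most $\varepsilon(\|f\|_{q'}+\|f\|_1)$ in $L^\infty$. So it suffices to treat $J$.

Part (a) follows from $\|J*f\|_\infty\le C_JQ(f)$. In (b), the functions $J*w_n$ are uniformly bounded and equicontinuous, and they converge pointwise to $J*w$. Hence they converge locally uniformly. Tightness and weak convergence of $f_n$ finish the proof. ∎

**Lemma 5 (chains).** *There is $t_0>0$ with $I>-\infty$ on $[0,t_0]$ and with the following property. Suppose $u_0\ge u_1\ge\dots\ge u_n=0$ belong to $\mathcal A$, and for all $j$*

$$\|u_0\|_1\le M,\qquad\|u_j-u_{j+1}\|_1\le t_0,\qquad F(u_j)\le E.$$

*Then $\|u_0\|_r\le C(M,E,n)$.*

*Proof.* Choose $t_0$ with $C_0t_0^{2-r}=c_0/2$. Let $0\le w\le u\in\mathcal A$, with $\|u\|_1\le M$ and $\|u-w\|_1\le t_0$. Inserting $\|u\|_a^2\le2\|w\|_a^2+2\|u-w\|_a^2$ in (2.1) gives

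$$\frac{c_0}2\|u\|_r^r\le F(u)+C_0M^{2-r}\|w\|_r^r+C_1M+\frac{M^2}2.$$

Taking $w=0$ proves the first claim. Backward induction on $j$ proves the second. ∎

## 3. Concavity, rigidity and coercivity

For $u,w\in\mathcal A$ we have $S(u\vee w)+S(u\wedge w)=S(u)+S(w)$. Expand $W$ in terms of $u\wedge w$, $(u-w)_+$ and $(w-u)_+$, and take $w=\tau_hu$. This gives

$$F(u\vee\tau_hu)+F(u\wedge\tau_hu)=2F(u)-R_u(h),\tag{3.1}$$

where

$$R_u(h)=W\big((u-\tau_hu)_+,(\tau_hu-u)_+\big)\ge0.$$

If $\|u\|_1=M$, the two functions on the left of (3.1) have masses $M\pm t(h)$, where $t(h)=\frac12\|u-\tau_hu\|_1\le M$. The function $t$ is continuous, $t(0)=0$, and $t(h)\to M$ as $|h|\to\infty$. So $t$ takes every value in $[0,M)$.

**Lemma 6.** *$I:[0,\infty)\to[-\infty,0]$ is nonincreasing, left-continuous and concave, and $I(0+)=I(0)=0$.*

*Proof.* Let $u\in\mathcal A$ have mass $M<N$. For small $\varepsilon>0$, choose $R$ so that $w=u\vee\varepsilon1_{B_R}$ has mass $N$. Then $\varepsilon|B_R|\le N$ and $W(w)\ge W(u)$. Hence $F(w)\le F(u)+N\Phi(\varepsilon)/\varepsilon$. Letting $\varepsilon\to0$ shows that $I$ is nonincreasing, so $I\le I(0)=0$. Left-continuity follows from monotonicity and $\limsup_{\theta\uparrow1}F(\theta u)\le F(u)$.

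By (3.1), $I(M+t)+I(M-t)\le2I(M)$ for $0<t<M$. On $(0,M^*)$ the function $I$ is therefore finite, monotone and midpoint concave, hence concave.

Monotonicity and (3.1) also give, for $u$ of mass $M$,

$$I(2M)\le F(u\vee\tau_hu)\le2F(u)+\tfrac12W(u\wedge\tau_hu).$$

The last term tends to $0$ as $|h|\to\infty$, by (2.1). So $I(2M)\le2I(M)$, and thus $I(0+)\le2I(0+)$. Since $-\infty<I(0+)\le0$, we get $I(0+)=0$. Concavity now extends to $[0,\infty)$, because $I$ is left-continuous and equals $-\infty$ beyond $M^*$. ∎

**Lemma 7 (rigidity).** *If $I$ is finite and linear on $[0,M_0]$, then no mass in $(0,M_0)$ admits a minimizer.*

*Proof.* Suppose $u$ is a minimizer of mass $M\in(0,M_0)$. If $t=t(h)\le M_0-M$, then

$$2I(M)=I(M+t)+I(M-t)\le F(u\vee\tau_hu)+F(u\wedge\tau_hu)=2I(M)-R_u(h).$$

So $R_u(h)=0$, and $u\wedge\tau_hu$ is a minimizer of mass $M-t$.

If $M>M_0/2$, apply this with $t=\min(M_0-M,\,M-M_0/2)$. After finitely many repetitions we reach a minimizer of mass $M_0/2$. We may therefore assume $0<M\le M_0/2$. Then $t(h)\le M_0-M$ for every $h$, so $R_u(h)=0$ for all $h\in\mathbb R^d$.

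Integrate in $h$ and substitute $x'=x-h$. By Tonelli's theorem,

$$0=\int K(y)\left[\iint\big(u(x)-u(x')\big)_+\big(\tau_yu(x')-\tau_yu(x)\big)_+\,dx\,dx'\right]dy.\tag{3.2}$$

Fix $y\ne0$. A nonzero integrable function is not periodic, so $\tau_yu\ne u$. Hence for some $s>0$ the sets $\{u>s\}$ and $\{\tau_yu>s\}$ differ by a set of positive measure. They have the same finite measure, so both

$$A=\{u>s\ge\tau_yu\}\qquad\text{and}\qquad A'=\{\tau_yu>s\ge u\}$$

have positive measure. The inner integrand in (3.2) is positive on $A\times A'$. Thus the bracket is positive for every $y\ne0$, and $K=0$ a.e. This contradicts (K). ∎

**Lemma 8 (coercivity).** *If $0<M<M^*$ and $E\ge0$, the set $\{u\in\mathcal A:\|u\|_1\le M,\ F(u)\le E\}$ is bounded in $X$.*

*Proof.* Fix $t\in(0,t_0]$ with $M+t<M^*$, and set $u_0=u$. If $\|u_j\|_1\le t$, put $u_{j+1}=0$. Otherwise put $u_{j+1}=u_j\wedge\tau_hu_j$, with $h$ chosen so that the mass decreases by exactly $t$. In the latter case, (3.1) gives

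$$F(u_{j+1})\le2F(u_j)-I(M+t).$$

Thus $u_n=0$ for $n=\lceil M/t\rceil$, and $F(u_j)\le2^n(E+|I(M+t)|)$ for all $j\le n$. Now apply Lemma 5. ∎

## 4. The Euler–Lagrange equation

**Lemma 9.** *Let $u$ be a minimizer of mass $M>0$, and let $v=K*u$. Then $u=g(v-\lambda)$ for some $\lambda\ge0$. Both $u$ and $v$ are continuous and tend to $0$ at infinity. Moreover $\|u\|_\infty$ is bounded in terms of an upper bound for $\|u\|_X$.*

*Proof.* For every $\varepsilon>0$,

$$0\le v-(K-\varepsilon)_+*u\le\varepsilon M.\tag{4.1}$$

Since $(K-\varepsilon)_+\in L^{(p+1)/2}$ and $u\in L^r$, their convolution lies in $L^{p+1}$. So for each $\eta>0$ the set $E_\eta=\{v>\eta\}$ has finite measure, $v\in L^{p+1}(E_\eta)$, and $g(v)\in L^r(E_\eta)$.

Put $\nu(\lambda)=\int g(v-\lambda)$. This function is finite and continuous on $(0,\infty)$ and tends to $0$ at infinity. It increases to $\nu(0)\in[0,\infty]$ as $\lambda\downarrow0$. We can therefore choose $\lambda\ge0$ with

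$$\nu(\lambda)\le M,\qquad\lambda\,(M-\nu(\lambda))=0.$$

Let $w=g(v-\lambda)$. It is integrable, belongs to $L^r(E_1)$, and is bounded outside $E_1$. Hence $w\in X$. Since $\Phi(w)\le vw$, we have $w\in\mathcal A$.

Because $I$ is nonincreasing, $F(u+\theta(w-u))\ge F(u)$ for $0<\theta<1$. Use the convexity of $S$ and let $\theta\to0$ to get $S(u)-\int vu\le S(w)-\int vw$. By the choice of $\lambda$,

$$\int\big[\Phi(u)-(v-\lambda)u\big]\le\int\big[\Phi(w)-(v-\lambda)w\big].$$

The equality case of (2.2) gives $u=w$ a.e.

In particular $u\le C(1+(K_1*u)^p)$, where $C$ depends on a bound for $M$. Suppose $u\in L^{1/\beta}$ with $1/q'<\beta\le1/r$. Young's inequality gives $K_1*u\in L^{1/(\beta-1/q')}$. Treating the set $\{u\le2C\}$ with the $L^1$ bound, we obtain $u\in L^{1/\tilde\beta}$ with $\tilde\beta=p(\beta-1/q')$. Furthermore,

$$\beta-\tilde\beta\ge\frac p{q'}-\frac{p-1}r=p\Big(\frac2{p+1}-\frac1q\Big)>0.$$

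Starting from $\beta=1/r$, a fixed finite number of steps gives $u\in L^{q'}$. Then $K_1*u$, and hence $u$, is bounded. All these estimates depend only on a bound for $\|u\|_X$.

Finally, a convolution of an $L^q$ function with an $L^{q'}$ function is continuous and vanishes at infinity. By (4.1) the same holds for $v$, and so for $u=g(v-\lambda)$. ∎

## 5. Sliding a minimizer

**Lemma 10.** *Let $u,v,\lambda$ be as in Lemma 9. Fix a unit vector $e$, and define*

$$u^t(x)=\min_{0\le s\le t}u(x-se),\qquad F_\lambda(w)=F(w)+\lambda\|w\|_1.$$

*Then $F_\lambda(u^t)\le F_\lambda(u)$ for all $t\ge0$. The mass of $u^t$ takes every value in $(0,M]$.*

*Proof.* For each $x$, the function $t\mapsto u^t(x)$ is continuous and decreases to $0$. The second claim follows by dominated convergence.

For the first, let $h=te/n$. For $0\le k\le n$ define

$$w_k=\min_{0\le j\le k}\tau_{jh}u,\qquad\xi_k=\min_{0\le j\le k}\tau_{jh}v.$$

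Since $g$ is nondecreasing, $w_k=g(\xi_k-\lambda)$. Since $K\ge0$, we have $K*w_k\le\xi_k$. Put $\delta_k=w_{k-1}-w_k\ge0$. By (2.2),

$$S(w_{k-1})-S(w_k)\ge\int(\xi_k-\lambda)\delta_k\ge W(w_k,\delta_k)-\lambda\|\delta_k\|_1.$$

Also $\frac12W(w_{k-1})-\frac12W(w_k)=W(w_k,\delta_k)+\frac12W(\delta_k)$. Therefore

$$F_\lambda(w_k)\le F_\lambda(w_{k-1})+\tfrac12W(\delta_k).$$

Now $\delta_k=(w_{k-1}-\tau_{kh}u)_+\le\tau_{(k-1)h}|u-\tau_hu|$. Hence $W(\delta_k)\le\omega(h)\|\delta_k\|_1$, where

$$\omega(h)=\big\|K*|u-\tau_hu|\big\|_\infty\le\|K_1\|_1\|u-\tau_hu\|_\infty+\|u-\tau_hu\|_1.$$

Summing over $k$ gives $F_\lambda(w_n)\le F_\lambda(u)+\frac12M\omega(h)$.

Let $n\to\infty$. Since $u$ is integrable and uniformly continuous, $\omega(h)\to0$ and $w_n\to u^t$ pointwise. As $w_n\le u$ and $\Phi$ is nondecreasing, dominated convergence completes the proof. ∎

**Proposition 11.** *In Lemma 9 we have $\lambda>0$, the support of $u$ is compact, and (1.2) holds. Moreover $\|u\|_r$ is bounded in terms of upper bounds for $M$ and $\lambda$.*

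*Proof.* Suppose $\lambda=0$, and choose $t$ with $\|u^t\|_1=M/2$. By Lemmas 6 and 10,

$$I(M/2)\le F(u^t)\le I(M)\le\tfrac12I(M)\le I(M/2).$$

So $I=0$ on $[0,M]$, and $u^t$ is a minimizer of mass $M/2$. This contradicts Lemma 7. Hence $\lambda>0$, and the set $\{u>0\}=\{v>\lambda\}$ is bounded.

For $\mu>0$ with $\mu\ne\lambda$, let $w=g(v-\mu)\in\mathcal A$. The continuous function $w-u$ has the sign of $\lambda-\mu$, so $W(w-u)\ge0$. It is not identically zero, because $v$ takes every value in $(0,\max v]$ and $\max v>\lambda$. By (2.2), $S(w)-S(u)\le\int(v-\mu)(w-u)$. Thus

$$I(\nu(\mu))-I(M)\le F(w)-F(u)\le-\mu\,(\nu(\mu)-M).$$

As $\mu\uparrow\lambda$, the mass $\nu(\mu)$ tends to $M$ strictly from above. As $\mu\downarrow\lambda$, it tends to $M$ strictly from below. Hence $I'(M+)\le-\lambda\le I'(M-)$, and concavity gives (1.2).

Finally, Lemma 10 gives $F(u^t)\le I(M)+\lambda M\le\lambda M$ for all $t$. Take an integer $n\ge M/t_0$. Apply Lemma 5 to functions $u^t$ with masses $M(1-j/n)$, $0\le j<n$, followed by $0$. ∎

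## 6. Compactness and the proof of Theorem 1

**Proposition 12.** *Let $M>0$ and $I(M)>-\infty$. Suppose $u_n\in\mathcal A$ is bounded in $X$, and*

$$\|u_n\|_1\to M,\qquad F(u_n)\to I(M),\qquad\limsup Q(u_n)>0.$$

*Then a subsequence of translates converges in $L^1$ to a minimizer $u$ of mass $M$, and $S(u_n)\to S(u)$ along it.*

*Proof.* After translating and passing to a subsequence, $u_n\rightharpoonup u$ in $L^r$, with $N=\|u\|_1\in(0,M]$. Choose $R_n\to\infty$ so slowly that $\int_{B_{R_n}}u_n\to N$. Put $f_n=u_n1_{B_{R_n}}$ and $w_n=u_n-f_n$.

Then $f_n\rightharpoonup u$ and $\|f_n\|_1\to\|u\|_1$, so $(f_n)$ is tight. Also $w_n\rightharpoonup0$ and $\|w_n\|_1\to M-N<M$. We have

$$F(u_n)=F(f_n)+F(w_n)-W(f_n,w_n).$$

By Lemma 4(b), $W(f_n,w_n)\to0$ and $W(f_n)\to W(u)$. The functional $S$ is weakly lower semicontinuous, by convexity and Fatou's lemma. Hence $u\in\mathcal A$ and $\liminf F(f_n)\ge F(u)$. For large $n$, concavity gives $F(w_n)\ge\|w_n\|_1\,I(M)/M$. Passing to the limit, we find

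$$I(N)\le F(u)\le\frac NM I(M)\le I(N).$$

So $u$ is a minimizer of mass $N$, and $I(N)/N=I(M)/M$. If $N<M$, concavity forces $I$ to be linear on $[0,M]$, contradicting Lemma 7. Therefore $N=M$.

It follows that $(u_n)$ is tight. Hence $W(u_n)\to W(u)$ and $W(u_n,u)\to W(u)$, and consequently $S(u_n)\to S(u)$. With $v,\lambda$ from Lemma 9, the functions

$$\Phi(u_n)-\Phi(u)-(v-\lambda)(u_n-u)$$

are nonnegative by (2.2), and their integrals tend to $0$. Along a subsequence they tend to $0$ a.e. For each $x$, the function $z\mapsto\Phi(z)-(v(x)-\lambda)z$ is coercive and lower semicontinuous, with unique minimizer $u(x)$. So $u_n\to u$ a.e., and Scheffé's lemma gives convergence in $L^1$. ∎

**Proof of Theorem 1.** Part (iv) is Lemma 9 and Proposition 11.

*(ii).* Nonexistence for $M<M_c$ follows from Lemma 7. For $M>M^*$ we have $I(M)=-\infty$. If $M_c<M<M^*$, a minimizing sequence is bounded in $X$ by Lemma 8. Also $W(u_n)\ge-2F(u_n)\to-2I(M)>0$. Lemma 4(a) gives $\limsup Q(u_n)>0$, and Proposition 12 applies.

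*(i).* The first statement is Lemma 6. It gives $I(N)/N\ge I(M)/M$ for $0<N<M$. If equality held with $-\infty<I(M)<0$, then $I$ would be linear on $[0,M]$ with negative slope. By (ii) there would be a minimizer of mass $M/2$, contradicting Lemma 7. Applying the strict inequality to $N$ and $M-N$ gives (1.1).

*(iii).* Necessity is Proposition 11. Conversely, assume (1.2). Taking $N=0$ shows that $I(M)$ is finite, so $M\le M^*$. Also $I(N)<0$ for $N>M$, so $M\ge M_c$. Since $M=M_c=M^*$ is excluded, $M_c<M^*$.

Choose a strictly monotone sequence $M_n\to M$ in $(M_c,M^*)$. By (ii) there are minimizers $u_n$ of mass $M_n$, with multipliers $\lambda_n>0$. The slopes of supporting lines of a concave function are monotone, so every $\lambda_n$ lies between $\lambda_1$ and $\lambda$. By Proposition 11, $(u_n)$ is bounded in $X$.

Since $K*u_n>\lambda_n$ on $\{u_n>0\}$, we have $W(u_n)\ge\lambda_nM_n$, which is bounded away from $0$. So $\limsup Q(u_n)>0$ by Lemma 4(a). Finally, $I(M_n)\to I(M)$ by Lemma 6. Proposition 12 gives a minimizer of mass $M$. ∎

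## 7. Proof of Theorem 2

**Lemma 13.** *Suppose there are $N,\delta>0$ such that $F(u)\ge0$ whenever $u\in\mathcal A$, $\|u\|_1\le N$ and $\|u\|_\infty\le\delta$. Then $M_c>0$. If $M_c<\min(N,M^*)$, a minimizer of mass $M_c$ exists.*

*Proof.* Since $M^*>0$, we may assume $M_c<\min(N,M^*)$. Take minimizers $u_n$ with masses $M_n\downarrow M_c$, where $M_c<M_n<\min(N,M^*)$. They are bounded in $X\cap L^\infty$ by Lemmas 8 and 9. Since $F(u_n)<0$,

$$\delta<\|u_n\|_\infty\le g(\|K*u_n\|_\infty).$$

Lemma 4(a) gives $\limsup Q(u_n)>0$. As $Q(u_n)\le M_n$, this shows $M_c>0$. Proposition 12 then gives the minimizer. ∎

In particular, the threshold is positive and attained if a suitable $\delta$ exists for every $N$.

For $u=z1_{B_R}$, with $\Phi(z)<\infty$ and mass $M=z|B_R|$, we have

$$F(u)=Mz\Big(\frac{\Phi(z)}{z^2}-\frac{k(R)}2\Big),\qquad k(R)=\int K(y)\frac{|B_R\cap B_R(y)|}{|B_R|}\,dy.\tag{7.1}$$

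Here $k(R)\uparrow\kappa$ as $R\to\infty$, and $k(R)\ge2^{-d}\int_{B_R}K$.

**Parts (a)–(c).** If $\Phi(z)/z^2<\kappa/2$ for some $z$, then (7.1) is negative for large $R$, so $M_c<\infty$. Under the hypothesis of (b), fix any $M>0$ and let $z\to0$ along a sequence realizing the lower limit. Then $R\to\infty$ and (7.1) is eventually negative, so $M_c=0$.

If $\kappa<\infty$, Young's inequality gives $W(u)\le\kappa\|u\|_2^2$. Thus $F(u)\ge0$ whenever $\Phi(u)\ge\kappa u^2/2$ a.e. This proves the remaining implication in (a). Together with Lemma 13 it proves (c).

**Part (d).** We have $M_c<\infty$ by (a). For bounded $u\in\mathcal A$, write

$$F(u)=D(u)+\int\Big(\Phi(u)-\frac\kappa2u^2\Big),\qquad D(u)=\frac14\iint K(x-y)\big(u(x)-u(y)\big)^2dx\,dy.$$

Let $0\le\phi\in C_c^\infty$ have mass $M$, and put $\phi_\varepsilon(x)=\varepsilon^d\phi(\varepsilon x)$. Since $D(f)\le\frac14\|\nabla f\|_2^2\int|y|^2K$, we get

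$$F(\phi_\varepsilon)\le C\varepsilon^{d+2}-(b+o(1))\,\varepsilon^{d(\gamma-1)}\|\phi\|_\gamma^\gamma\qquad(\varepsilon\to0).$$

This is negative for small $\varepsilon$ if $\gamma<2+2/d$. So $M_c=0$ in that case.

For $\gamma\ge2+2/d$ we use the following inequality, valid for bounded $u\ge0$ with $\|u\|_1\le N$:

$$D(u)\ge c\int u^2\min(1,u/N)^{2/d}.\tag{7.2}$$

Here and below, $c>0$ depends only on $K$ and $d$. The proof combines Nash's Fourier splitting with the truncation method of [1].

With $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, we have $D(f)=\frac12\int(\kappa-\hat K)|\hat f|^2$ and

$$\kappa-\hat K(\xi)=\int K(x)(1-\cos2\pi x\cdot\xi)\,dx\ge c\min(1,|\xi|^2).$$

Near $0$ this holds because $\int_{B_R}K(x)(x\cdot\xi)^2dx$ is positive definite for large $R$. Elsewhere it follows from positivity, continuity and the Riemann–Lebesgue lemma.

If $f$ vanishes outside a set of measure at most $V$, then $|\hat f|^2\le V\|f\|_2^2$. So at least half of $\|\hat f\|_2^2$ lies outside the centered ball of volume $1/(2V)$. Hence

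$$D(f)\ge c\min(1,V^{-2/d})\|f\|_2^2.$$

Apply this to $f_j=(u-2^j)_+\wedge2^j$, $j\in\mathbb Z$, with $V=N2^{-j}$. We have $u=\sum_jf_j$, and for fixed $x,y$ the differences $f_j(x)-f_j(y)$ all have the same sign. Therefore

$$D(u)\ge\sum_jD(f_j)\ge c\sum_j\min(1,2^j/N)^{2/d}\,4^j\,\big|\{2^{j+1}\le u<2^{j+2}\}\big|,$$

which gives (7.2).

If also $\|u\|_\infty\le\delta\le N$ with $\delta$ small, then (7.2) yields

$$F(u)\ge\big(cN^{-2/d}-2b\,\delta^{\gamma-2-2/d}\big)\int u^{2+2/d}.$$

For $\gamma=2+2/d$, the bracket is nonnegative when $N$ is small. For $\gamma>2+2/d$ and any $N$, it is nonnegative when $\delta$ is small. Lemma 13 completes (d).

**Part (e).** For fixed $M$ and large $R$, (7.1) gives

$$I(M)\le R^{-\alpha}\Big(C_M-c_MR^{\alpha-d}\int_{B_R}K\Big),\qquad c_M>0.$$

This proves the first claim.

Now put $m=1+\alpha/d$, and suppose $K\le A|x|^{-\alpha}$ outside $B_R$. If $\|u\|_1\le N$ and $\|u\|_\infty\le\delta$, the Hardy–Littlewood–Sobolev, Hölder and Young inequalities give

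$$W(u)\le\Big(C_{d,\alpha}AN^{2-m}+\delta^{2-m}\int_{B_R}K\Big)\int u^m.$$

For small $\delta$ we also have $S(u)\ge c_\Phi\int u^m$, with $c_\Phi>0$. If $K=O(|x|^{-\alpha})$, choose $N$ and then $\delta$ small. If $K=o(|x|^{-\alpha})$, fix any $N$, choose $R$ so that $A$ is small, and then choose $\delta$ small. In both cases Lemma 13 gives the claim. ∎

## 8. Proof of Theorem 3

Take $p=1/(m-1)$, so that (Φ) holds. All kernels below are bounded and satisfy (K), so $M^*=\infty$. All densities have mass $1$.

Let $G(x)=Ae^{-|x|^2}$, with $A$ so large that the minimal energy for the kernel $G$ is some $-e_0<0$. Put $\alpha=d(m-1)$. For $L>1$ and $0\le\theta\le1$, define

$$\sigma=L^{-\alpha/2},\qquad G_L(x)=\sigma^2G(x/L),\qquad K^\theta=\theta G+G_L.$$

Let $F^\theta$ be the energy with kernel $K^\theta$, and let $I^\theta$ be its infimum. The dilation $u\mapsto L^{-d}u(\cdot/L)$ shows that $I^0=-\sigma^2e_0$. Hence $I^\theta<0$ for all $\theta$, and $I^1\le-e_0$.

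Young's inequality gives $\iint G(x-y)u(x)u(y)\le C\|u\|_m^2$. Also $G_L\le A\sigma^2$. So, with $C$ independent of $L$,

$$F^\theta(u)\ge S(u)-\theta CS(u)^{2/m}-\tfrac12A\sigma^2.\tag{8.1}$$

Since $2/m>1$, we can fix $L$ so large that

$$C\sigma^{2/m-1}\le\tfrac12,\qquad A\sigma<1,\qquad\tfrac12A\sigma^2<e_0.$$

Then (8.1) gives $F^\theta(u)>0$ whenever $S(u)=\sigma$. Define

$$J_-(\theta)=\inf_{S(u)\le\sigma}F^\theta(u),\qquad J_+(\theta)=\inf_{S(u)\ge\sigma}F^\theta(u).$$

Both are finite and $A/2$-Lipschitz in $\theta$, and their minimum is $I^\theta$. By (8.1),

$$J_+(0)>0>I^0,\qquad J_-(1)\ge-\tfrac12A\sigma^2>I^1.$$

So $J_+-J_-$ is positive at $0$ and negative at $1$. For some $\theta\in(0,1)$ we therefore have $J_+(\theta)=J_-(\theta)=I^\theta<0$.

For this $\theta$, minimizing sequences for $J_+$ and for $J_-$ are both minimizing sequences for $I^\theta$. As in the proof of Theorem 1(ii), Proposition 12 applies to each. It gives global minimizers $u_\pm$ with $S(u_-)\le\sigma\le S(u_+)$. Both have negative energy, so neither has entropy $\sigma$. Hence $S(u_-)<S(u_+)$. Their symmetric decreasing rearrangements are the required minimizers. ∎

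## 9. Sharpness

**The threshold need not be attained.** Let $1<m<2$, $\Phi=z^m$, $\alpha=d(m-1)$ and $K=(1+|x|)^{-\alpha}$. By Theorem 2(a) and (e), $0<M_c<M^*=\infty$. For $u\ne0$, $u_s(x)=s^du(sx)$ and $0<s<1$,

$$s^{-\alpha}F(u_s)=S(u)-\frac12\iint\frac{u(x)u(y)}{(s+|x-y|)^\alpha}\,dx\,dy<F(u).$$

A minimizer of mass $M_c$ would have $F(u)=0$, giving $F(u_s)<0=I(M_c)$. So there is none. In particular, $o$ cannot be replaced by $O$ in the last statement of Theorem 2(e).

**The exception in Theorem 1(iii) is necessary.** Let $d\ge3$, $m=2-2/d$, $\Phi=z^m/(m-1)$ and $K=|x|^{2-d}$. Blanchet, Carrillo and Laurençot [3] proved that $I=0$ up to a finite critical mass, that $I=-\infty$ beyond it, and that minimizers exist at that mass.

Let $\tilde F$ be the energy with kernel $e^{-|x|}K$. For $u\ne0$ we have $\tilde F(u)>F(u)$, and $s^{2-d}\tilde F(u_s)\to F(u)$ as $s\to\infty$. Thus $\tilde F$ has the same function $I$, but it has no minimizer of positive mass.

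**The hypothesis $K\ge0$ cannot be dropped.** Let $d\ge2$, $\Phi=z^3$ and $K=e^{-|x|^2}-\varepsilon/|x|$. For small $\varepsilon>0$, some $0\le\phi\in C_c$ has $F(\phi)<0$. Distant copies of $\phi$ show that $-\infty<I(M)<0$ at every positive integer multiple of $\|\phi\|_1$.

Let $u$ be a minimizer of mass $M$ with $F(u)\le0$. We use the slicing argument of Frank, Killip and Nam [9]. Cutting $u$ along a hyperplane and separating the pieces cannot lower the energy. So $W(u1_H,u1_{H^c})\ge0$ for every half-space $H$. Integrating over half-spaces gives $\iint|x-y|K(x-y)u(x)u(y)\ge0$, and hence $\varepsilon M^2\le C\|u\|_2^2$.

On the other hand, $F(u)\le0$ gives $\|u\|_2^4\le M\|u\|_3^3\le CM\|u\|_2^2$. Thus $M\le C/\varepsilon$. So there are arbitrarily large masses with finite negative infimum and no minimizer.
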